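\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bB{\mathbf{B}}
\newcommand\sA{\mathcal{A}}
\newcommand\sB{\mathcal{B}}
\newcommand\sG{\mathcal{G}}
\newcommand\sL{\mathcal{L}}
\newcommand\fg{\mathfrak{g}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\eps{\varepsilon}
\newcommand\cov{\nabla}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}
\newcommand\U{\operatorname{U}}
\newcommand\Center{\operatorname{Center}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\tr{\operatorname{tr}}
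\newcommand\Vol{\operatorname{Vol}}

\begin{document}
\title[Newton Iteration and the Slice Theorem]
{Newton Iteration and the Critical-exponent Slice Theorem for Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A connection which is close to a reference connection $A_0$ can be put in
Coulomb gauge relative to $A_0$. In gluing problems one needs to know how
close is close enough when the curvature of $A_0$ concentrates. Over a closed
four-manifold, Feehan \cite{Feehan} gave an answer in terms of Taubes'
critical-exponent norms, with constants involving only $\|F_{A_0}\|_{L^2}$ and
a least positive eigenvalue of the covariant Laplacian. We give a short proof
of his gauge-fixing theorem and of the slice theorem which accompanies it. The
gauge transformation is built as an infinite product of exponentials, whose
convergence follows from one linear estimate and three pointwise inequalities.
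We also show that the uniqueness part of the theorem needs a correction for
general structure groups: it is true as stated for $\U(n)$ and $\SU(n)$, false
as stated for $\SO(3)$, and true for all groups once the eigenvalue is taken on
the right bundle.

\subsection{Coulomb gauges and critical-exponent norms}
The usual slice theorem \cite{DK,FU} does not control the size of the slice as
$A_0$ varies. Taubes \cite[\S 6]{TauFrame} introduced norms in which the
Green's operator of $d_{A_0}^*d_{A_0}$ obeys bounds that survive bubbling, and
Feehan used them to give two proofs of his theorem. The first adapts
Uhlenbeck's method of continuity \cite{UhlLp}. The second constructs a Banach
Lie group of critical-exponent gauge transformations and applies a quantitative
inverse function theorem. Both use a strengthened form of Uhlenbeck's weak
compactness theorem to find distance-minimizing gauges. Later slice theorems at
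the critical exponent, with constants allowed to depend on $A_0$, are due to
Mrowka and Wehrheim \cite[Theorem 1.7]{MW} and to Feehan and Maridakis
\cite[Theorem 14]{FM}.

The iteration we use is not new. Cieliebak, Gaio, Mundet i Riera and Salamon
\cite[Theorem B.1]{CGMS} prove a local slice theorem with it, in subcritical
Sobolev norms and with constants depending on the reference connection; see
also Wehrheim \cite[Theorem F]{Wehrheim}. A Newton scheme gives constants
uniform in an adiabatic parameter in \cite[\S 7]{GS}. Our contribution is to
observe that the error in one step has a pointwise bound free of curvature, so
that the iteration converges in Taubes' norms with Feehan's constants.

\subsection{Statement of results}
Let $(X,g)$ be a closed, connected, Riemannian four-manifold, let
$G\subset\SO(r)$ be a compact Lie group, and let $E$ be a $G$ bundle of rank
$r$ over $X$, with adjoint bundle $\fg_E\subset\gl(E)$. For an integer
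$k\ge2$, the group $\sG_E^{k+1}$ of $L^2_{k+1}$ gauge transformations acts on
the space $\sA_E^k$ of $L^2_k$ connections by $u(A)=A-(d_Au)u^{-1}$, with
quotient map $\pi:\sA_E^k\to\sB_E^k$. Fix $A_0\in\sA_E^k$. Taubes' norms are
$$
\|s\|_{L^\sharp}=\sup_{x\in X}\int_X\frac{|s|(y)}{\dist^2(x,y)}\,dV(y),
\qquad \|s\|_{L^{2\sharp}}=\big\||s|^2\big\|_{L^\sharp}^{1/2},
$$
and we set $\|s\|_{L^{\sharp,2}}=\|s\|_{L^\sharp}+\|s\|_{L^2}$ and
$\|s\|_{L^{2\sharp,4}}=\|s\|_{L^{2\sharp}}+\|s\|_{L^4}$, while
$\|s\|_{L^2_{1,A_0}}^2=\|s\|_{L^2}^2+\|\cov_{A_0}s\|_{L^2}^2$. We abbreviate
the two distances from $[A]$ to $[A_0]$ in \cite{Feehan} as
\begin{align*}
\dist_{\sL}[A]&=\inf_{u\in\sG_E^{k+1}}\left(\|u(A)-A_0\|_{L^{2\sharp,4}}
+\|d_{A_0}^*(u(A)-A_0)\|_{L^{\sharp,2}}\right),\\
\dist_{L}[A]&=\inf_{u\in\sG_E^{k+1}}\left(\|u(A)-A_0\|_{L^2_{1,A_0}}
+\|d_{A_0}^*(u(A)-A_0)\|_{L^{\sharp,2}}\right).
\end{align*}
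Let $W_E\subset\gl(E)$ be the subbundle associated to the real linear span of
$G$. It contains $\fg_E$, and gauge transformations are sections of it. Let
$\nu_0$ and $\mu_0$ be the least positive eigenvalues of $d_{A_0}^*d_{A_0}$ on
sections of $\fg_E$ and $W_E$, respectively, so $\mu_0\le\nu_0$, and put
$$
K_0=(1+\nu_0^{-1})(1+\|F_{A_0}\|_{L^2}).
$$
The groups $\U(n)$ and $\SU(n)$ are taken in their defining representations.

\begin{thm}\label{thm:GaugeFixing}
There are constants $c,z>0$, depending only on $(X,g)$ and $G$, for which the
following is true. Let $A\in\sA_E^k$ and $0<\eps_1\le zK_0^{-2}$, and consider
these conditions on $u\in\sG_E^{k+1}$:
\begin{itemize}
\item[(a)] $d_{A_0}^*(u(A)-A_0)=0$,
\item[(b)] $\|u(A)-A_0\|_{L^{2\sharp,4}}\le cK_0\dist_{\sL}[A]$,
\item[(c)] $\|u(A)-A_0\|_{L^2_{1,A_0}}\le cK_0\dist_L[A]$.
\end{itemize}
\begin{enumerate}
\item If $\dist_{\sL}[A]<\eps_1$, then some $u$ satisfies {\rm(a)} and
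{\rm(b)}.
\item If $\dist_L[A]<\eps_1$, then some $u$ satisfies {\rm(a)} and {\rm(c)}.
\item Suppose that $G$ is $\U(n)$ or $\SU(n)$, or that
$\eps_1\le zK_0^{-1}\mu_0^{1/2}$. Then in each of {\rm(1)} and {\rm(2)} the
transformation $u$ is unique up to left multiplication by $\Stab_{A_0}$, and in
{\rm(2)} it satisfies all of {\rm(a)}, {\rm(b)} and {\rm(c)}.
\item Without the hypothesis of {\rm(3)}, two solutions $u,u'$ in {\rm(1)}, or
in {\rm(2)}, have $u'u^{-1}\in\Stab_{A_0}$ provided $\|u-u'\|_{L^2}\le z$.
\end{enumerate}
\end{thm}

Let $\bB^4_{A_0}(\eps)$ be the set of $B\in\sA_E^k$ with $d_{A_0}^*(B-A_0)=0$
and $\|B-A_0\|_{L^4}<\eps$.

\begin{thm}\label{thm:Slice}
There are constants $c_1,c_2,z>0$, depending only on $(X,g)$ and $G$, for which
the following is true.
\begin{enumerate}
\item If $0<\eps_0<z(1+\nu_0^{-1/2})^{-1}$, then
$\pi:\bB^4_{A_0}(\eps_0)/\Stab_{A_0}\to\sB_E^k$ is an open map. If moreover $G$
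is $\U(n)$ or $\SU(n)$, or $\eps_0<z(1+\mu_0^{-1/2})^{-1}$, then it is a
homeomorphism onto its image, and a diffeomorphism where
$\Stab_{A_0}/\Center(G)$ acts freely.
\item If $0<\eps_1\le zK_0^{-2}$, then
$$
\{[A]:\dist_L[A]<\eps_1\}\subset\{[A]:\dist_{\sL}[A]<c_1\eps_1\}
\subset\pi(\bB^4_{A_0}(c_2K_0\eps_1)),
$$
and these three sets are open in $\sB_E^k$.
\end{enumerate}
\end{thm}

These correspond to Theorems 1.1 and 1.2 of \cite{Feehan}, which we always cite
in its arXiv version of February 1, 1999. There it is assumed that
$\eps_1\le zK_0^{-2}(1+\nu_0^{-1/2})^{-1}$, and the conclusions of Theorem
\ref{thm:GaugeFixing}(3) and the injectivity in Theorem \ref{thm:Slice}(1) are
asserted for every $G$ with no hypothesis on $\mu_0$. \emph{In that form they
are false}, as we show in Section \ref{sec:Example}. The proofs of
\cite[Lemmas 3.7 and 6.6]{Feehan} apply the eigenvalue inequality for $\fg_E$
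to sections of $\gl(E)$. If $\nu_0$ is read as the eigenvalue on $\gl(E)$ that
those proofs use, which is at most $\mu_0$, then our theorems contain Feehan's
in full, for every $G$. Indeed it suffices to change the eigenvalue in the
factor $(1+\nu_0^{-1/2})^{-1}$. For $\U(n)$ and $\SU(n)$ no change is needed.

\subsection{Outline of the proofs}
Section \ref{sec:Slice} proves uniqueness by an integration by parts, and
Section \ref{sec:Green} proves the one estimate of Taubes that we need. The
main argument is in Section \ref{sec:Newton}. Given $A$, we solve
$d_{A_0}^*d_{A_0}\xi=d_{A_0}^*(A-A_0)$, replace $A$ by $e^\xi(A)$, and repeat.
Each step at least halves the $L^{\sharp,2}$ norm of $d_{A_0}^*(A-A_0)$.

All the iterates lie in $\sA_E^k$, so Taubes' norms serve only to measure them,
and we need no theory of the corresponding Banach spaces or gauge group. Nor do
we use Uhlenbeck's theorems, minimizing gauges, or the method of continuity.
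The inverse function theorem appears only in the proof of Theorem
\ref{thm:Slice}, in its ordinary form. No result of \cite{Feehan} or
\cite{TauFrame} is assumed.

\section{Preliminaries}\label{sec:Prelim}
We write $\cov=\cov_{A_0}$, $\Delta=\cov^*\cov$,
$\|\cdot\|_p=\|\cdot\|_{L^p}$ and $\|\cdot\|_{L^2_1}=\|\cdot\|_{L^2_{1,A_0}}$.
On one-forms, $d_{A_0}^*=\cov^*=-\tr\cov$. The letter $c$ denotes constants
depending only on $(X,g)$ and $G$. Endomorphisms carry the Hilbert--Schmidt
norm, which is unchanged by multiplication by elements of $G$. The relation
$u(A_0+a)=A_0+b$ means that $b=uau^{-1}-(\cov u)u^{-1}$, that is,
\begin{equation}\label{eq:Gauge}
\cov u=ua-bu.
\end{equation}
If $G$ is $\U(n)$ or $\SU(n)$, its span lies in
$\gl(n,\CC)=\su(n)\oplus i\,\su(n)\oplus\CC$. Every eigenvalue of $\Delta$ on
$W_E$ is then an eigenvalue on $\fg_E$ or on functions, and so
\begin{equation}\label{eq:Unitary}
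1+\mu_0^{-1/2}\le c(1+\nu_0^{-1/2})\qquad\text{for }G=\U(n),\ \SU(n).
\end{equation}

Besides the Sobolev embedding and multiplication theorems and the
Bochner--Weitzenb\"ock formula, we use three classical facts.

\subsubsection*{The Sobolev and Hardy inequalities}
For bundle-valued tensors $s$,
\begin{equation}\label{eq:Hardy}
\|s\|_{L^{2\sharp,4}}\le c\|s\|_{L^2_1}.
\end{equation}
Kato's inequality $|d|s||\le|\cov s|$ reduces this to the case of functions.
There it follows from $L^2_1\subset L^4$ and from Hardy's inequality
$\int_{\RR^4}|y|^{-2}h^2\le\int_{\RR^4}|dh|^2$, applied in normal coordinates
after a cutoff.

\subsubsection*{The scalar Green's function}
There is a kernel with $0\le\mathsf{G}(x,y)\le c\dist^{-2}(x,y)$ such that
\begin{equation}\label{eq:GreenFormula}
h(x)=\frac1{\Vol(X)}\int_Xh\,dV+\int_X\mathsf{G}(x,\cdot)\,d^*dh\,dV
\end{equation}
for smooth functions $h$ \cite[Theorem 4.13]{Aubin}, and hence for
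$h\in L^2_3$.

\subsubsection*{Linear elliptic theory}
Let $2\le p<\infty$ and $j\ge0$ be such that $L^2_{k-1}\subset L^p_j$. Then
$\Delta:L^p_{j+2}\to L^p_j$ is a compact perturbation of the Laplacian of a
smooth connection, so it is Fredholm of index zero. Its kernel consists of the
parallel sections, its range is their $L^2$-orthogonal complement, and
$\Delta+1$ is invertible. In particular,
\begin{equation}\label{eq:Elliptic}
s\in L^2_2\ \text{ and }\ (\Delta+1)s\in L^p_j
\quad\Longrightarrow\quad s\in L^p_{j+2}.
\end{equation}
This is used only qualitatively, and contributes nothing to our constants.

\section{The slice theorem}\label{sec:Slice}
Case (i) of the next lemma is the argument of \cite[Lemma 3.7]{Feehan},
credited there to Mrowka.

\begin{lem}\label{lem:Unique}
There is a constant $z_0=z_0(X,g,G)>0$ such that the following holds. Let
$A_0+b_1,A_0+b_2\in\sA_E^k$, with $\cov^*b_1=\cov^*b_2=0$, and put
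$\beta=\|b_1\|_4+\|b_2\|_4$. If $v\in\sG_E^{k+1}$ and $v(A_0+b_1)=A_0+b_2$,
then $v\in\Stab_{A_0}$ in each of these cases:
\begin{itemize}
\item[(i)] $(1+\mu_0^{-1/2})\beta\le z_0$;
\item[(ii)] $(1+\nu_0^{-1/2})\beta\le z_0$ and $\|v-1\|_2\le z_0$.
\end{itemize}
\end{lem}

\begin{proof}
If $\gamma$ is a parallel section of $W_E$, then $\gamma b_1-b_2\gamma$ lies in
$\Ker\cov^*$ and so is $L^2$-orthogonal to $\cov v$. By \eqref{eq:Gauge},
\begin{equation}\label{eq:Pairing}
\|\cov v\|_2^2=\big(\cov v,(v-\gamma)b_1-b_2(v-\gamma)\big)_{L^2}
\le\beta\|\cov v\|_2\|v-\gamma\|_4.
\end{equation}
In case (i), let $\gamma$ be the $L^2$ projection of $v$ onto the parallel
sections. Then $\|v-\gamma\|_4\le c(1+\mu_0^{-1/2})\|\cov v\|_2$ by
\eqref{eq:Hardy}, and \eqref{eq:Pairing} forces $\cov v=0$ if $z_0$ is small.

In case (ii), let $\gamma$ be an element of the compact group $\Stab_{A_0}$
nearest to $v$ in $L^2$. Put $s=v\gamma^{-1}-1$ and let $\eta$ be the pointwise
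orthogonal projection of $s$ onto $\fg_E$. Comparing $\gamma$ with
$e^{t\zeta}\gamma$ shows that $\eta$ is $L^2$-orthogonal to every parallel
section $\zeta$ of $\fg_E$, so
$\|\eta\|_2\le\nu_0^{-1/2}\|\cov\eta\|_2\le\nu_0^{-1/2}\|\cov v\|_2$. Since $G$
is a compact submanifold with tangent space $\fg$ at $1$, we have
$|s|\le|\eta|+c|s|^2$. Hence \eqref{eq:Hardy} gives
$$
\|s\|_4\le c(1+\nu_0^{-1/2})\|\cov v\|_2+c\|s\|_4^2.
$$
The last term can be absorbed, because $\|s\|_4^2\le c\|s\|_2\le cz_0$. As
$\|s\|_4=\|v-\gamma\|_4$, inequality \eqref{eq:Pairing} again forces
$\cov v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Slice}(1)]
Let $H_j\subset L^2_j(\fg_E)$ be the $L^2$-orthogonal complement of the
parallel sections, and let $B=A_0+b\in\bB^4_{A_0}(\eps_0)$. The operator
$\cov^*d_B:H_{k+1}\to H_{k-1}$ is a compact perturbation of the isomorphism
$\Delta$. For small $z$ it is injective, since
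$$
(\cov^*d_B\xi,\xi)_{L^2}\ge\|\cov\xi\|_2^2-2\|b\|_4\|\xi\|_4\|\cov\xi\|_2
\ge(1-cz)\|\cov\xi\|_2^2.
$$
It is therefore invertible, and
$L^2_k(\Lambda^1\otimes\fg_E)=d_BH_{k+1}\oplus\Ker\cov^*$. By the inverse
function theorem, the map $H_{k+1}\times\bB^4_{A_0}(\eps_0)\to\sA_E^k$,
$(\xi,B')\mapsto e^\xi(B')$, is a local diffeomorphism at $(0,B)$. Thus $\pi$
is open on $\bB^4_{A_0}(\eps_0)$.

Under the additional hypothesis, Lemma \ref{lem:Unique}(i) and
\eqref{eq:Unitary} show that $\pi$ is injective modulo $\Stab_{A_0}$, so it
induces a homeomorphism onto its image. They also show that
$\Stab_B\subset\Stab_{A_0}$. Hence $\Stab_{A_0}/\Center(G)$ acts freely at $B$
exactly when $\Stab_B=\Center(G)$. Near such a point $\sB_E^k$ has its usual
smooth structure, for which $\sA_E^k\to\sB_E^k$ is a submersion
\cite{DK,FU}. The inverse of our homeomorphism is smooth there, because its
composite with this submersion is locally the smooth map
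$e^\xi(B')\mapsto\Stab_{A_0}\cdot B'$.
\end{proof}

\section{An estimate for the Green's operator}\label{sec:Green}
The following estimate and its method of proof are due to Taubes
\cite[Lemma 6.2]{TauFrame}. The dependence on the curvature is made explicit in
\cite[\S 5]{Feehan}.

\begin{lem}\label{lem:Green}
There is a constant $c_0=c_0(X,g,G)\ge1$ such that, for each
$a\in L^2_k(\Lambda^1\otimes\fg_E)$, the equation $\Delta\xi=\cov^*a$ has a
solution $\xi\in L^2_{k+1}(\fg_E)$ with
$$
\|\xi\|_\infty+\|\cov\xi\|_{L^2_1}+\|\cov\xi\|_{L^{2\sharp,4}}
\le c_0K_0\|\cov^*a\|_{L^{\sharp,2}}.
$$
\end{lem}

\begin{proof}
The section $f=\cov^*a$ is orthogonal to $\Ker\Delta$, so there is a solution
with $\|\xi\|_2\le\nu_0^{-1}\|f\|_2$. We have
$d^*d|\xi|^2=2\langle f,\xi\rangle-2|\cov\xi|^2\le2|f||\xi|$, so
\eqref{eq:GreenFormula} gives
$\|\xi\|_\infty^2\le c\|\xi\|_2^2+c\|f\|_{L^\sharp}\|\xi\|_\infty$. Hence
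\begin{equation}\label{eq:Sup}
\|\xi\|_\infty\le c(1+\nu_0^{-1})\|f\|_{L^{\sharp,2}}.
\end{equation}
Put $M=1+\|F_{A_0}\|_2$. Since $d_{A_0}\cov\xi=[F_{A_0},\xi]$ and
$d_{A_0}^*\cov\xi=f$, the Bochner--Weitzenb\"ock formula for the one-form
$\cov\xi$ gives
\begin{align*}
\|\cov\xi\|_{L^2_1}^2
&\le\|f\|_2^2+\|[F_{A_0},\xi]\|_2^2+c\int_X(1+|F_{A_0}|)|\cov\xi|^2\,dV\\
&\le\|f\|_2^2+cM^2\|\xi\|_\infty^2+cM\|\cov\xi\|_4^2.
\end{align*}
Integrating by parts,
$$
\|\cov\xi\|_4^4=\big(\xi,\cov^*(|\cov\xi|^2\cov\xi)\big)_{L^2}
\le c\|\xi\|_\infty\|\cov\xi\|_4^2\|\cov^2\xi\|_2,
$$
so $\|\cov\xi\|_4^2\le c\|\xi\|_\infty\|\cov\xi\|_{L^2_1}$. Together these give
$\|\cov\xi\|_{L^2_1}\le c(\|f\|_2+M\|\xi\|_\infty)$. Now apply \eqref{eq:Sup}
and \eqref{eq:Hardy}.
\end{proof}

\section{Existence of gauge transformations via Newton iteration}
\label{sec:Newton}

\subsection{Regularity}
We first check that a weak transformation to Coulomb gauge lies in
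$\sG_E^{k+1}$. We use the familiar device of splitting a critical coefficient
into a bounded part and a small part, as in \cite{BK}.

\begin{lem}\label{lem:Regularity}
Let $a\in L^2_k$ and $b\in L^2_1$ be $\fg_E$-valued one-forms with $\cov^*b=0$.
If a measurable gauge transformation $u$ satisfies \eqref{eq:Gauge} in the
sense of distributions, then $u\in\sG_E^{k+1}$.
\end{lem}

\begin{proof}
As $u$ is bounded, \eqref{eq:Gauge} gives first $\cov u\in L^4$ and then
$u\in L^2_2$. Applying $\cov^*$, and writing a dot for the contraction of
one-forms, we find
$$
(\Delta+1)u=h,\qquad h:=u+u\cov^*a-\cov u\cdot a+b\cdot\cov u.
$$
For $p=2,3$ the multiplication $L^4\times L^p_1\to L^p$ is continuous. So we
can write $b=b'+b''$, with $b'$ bounded and $\|b''\|_4$ so small that
$T=\Delta+1-b''\cdot\cov:L^p_2\to L^p$ is invertible for both values of $p$.
Since $Tu=u+u\cov^*a-\cov u\cdot a+b'\cdot\cov u$ lies in $L^3$, it follows
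that $u\in L^3_2$.

Now bootstrap with \eqref{eq:Elliptic}, noting that $b=(ua-\cov u)u^{-1}$ and
that $u^{-1}$ is the transpose of $u$. The forms $a$, $b$, $\cov u$ lie in
$L^3_1$, so their pairwise products lie in $L^2_1\cap L^6$. Thus $h\in L^2_1$
and $u\in L^2_3$, which settles the case $k=2$. If $k\ge3$, then also
$h\in L^6$, so $u\in L^6_2\subset C^1$ and $a$, $b$, $\cov u$ are bounded. As
$L^2_j\cap L^\infty$ is an algebra, $u\in L^2_{j+1}$ implies $h\in L^2_j$ and
hence $u\in L^2_{j+2}$, for $j=2,\dots,k-1$.
\end{proof}

\subsection{The iteration}
The next lemma describes a single step.

\begin{lem}\label{lem:Step}
Let $a$ and $\xi$ be as in Lemma \ref{lem:Green}. Define $a'$ by
$e^\xi(A_0+a)=A_0+a'$ and put $q=|\cov\xi|(|a|+|\cov\xi|)$. Then, almost
everywhere,
\begin{align}
|a'|&\le|a|+|\cov\xi|,\label{eq:Step0}\\
|\cov a'|&\le|\cov a|+|\cov^2\xi|+2q,\label{eq:Step1}\\
|\cov^*a'|&\le|\xi||\cov^*a|+4q.\label{eq:StepDiv}
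\end{align}
\end{lem}

\begin{proof}
Let $R_t$ denote conjugation by $e^{t\xi}$, which is a pointwise isometry. The
formula for the derivative of the exponential reads
$(\cov e^{t\xi})e^{-t\xi}=\int_0^tR_\tau\cov\xi\,d\tau$. Hence
$$
a'=R_1a-\int_0^1R_t\cov\xi\,dt,
$$
which gives \eqref{eq:Step0}. The same formula shows that, for a one-form
$\omega$ and $0\le t\le1$, the difference
$\cov(R_t\omega)-R_t\cov\omega=[(\cov e^{t\xi})e^{-t\xi},R_t\omega]$ has norm
at most $2|\cov\xi||\omega|$. Therefore
$$
\cov a'=R_1\cov a-\int_0^1R_t\cov^2\xi\,dt+Q,\qquad |Q|\le2q,
$$
which gives \eqref{eq:Step1}. Taking the trace and using $\Delta\xi=\cov^*a$,
we obtain
$$
\cov^*a'=\int_0^1(R_1-R_t)\cov^*a\,dt-\tr Q.
$$
This gives \eqref{eq:StepDiv}, since $R_1-R_t$ has operator norm at most
$2(1-t)|\xi|$ and $|\tr Q|\le2|Q|$.
\end{proof}

\begin{prop}\label{prop:Newton}
Put $K=c_0K_0$. If $a\in L^2_k(\Lambda^1\otimes\fg_E)$ satisfies
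\begin{equation}\label{eq:Small}
\|a\|_{L^{2\sharp,4}}+2K\|\cov^*a\|_{L^{\sharp,2}}\le\frac1{10K},
\end{equation}
then there is a $u\in\sG_E^{k+1}$ such that $b=u(A_0+a)-A_0$ satisfies
$\cov^*b=0$ and
\begin{align*}
\|b\|_{L^{2\sharp,4}}&\le\|a\|_{L^{2\sharp,4}}+2K\|\cov^*a\|_{L^{\sharp,2}},\\
\|b\|_{L^2_1}&\le\|a\|_{L^2_1}+4K\|\cov^*a\|_{L^{\sharp,2}}.
\end{align*}
\end{prop}

\begin{proof}
Set $a_0=a$. Given $a_n\in L^2_k$, solve $\Delta\xi_n=\cov^*a_n$ by Lemma
\ref{lem:Green} and define $a_{n+1}\in L^2_k$ by
$A_0+a_{n+1}=e^{\xi_n}(A_0+a_n)$. Put
$$
\alpha_n=\|a_n\|_{L^{2\sharp,4}},\qquad
\delta_n=K\|\cov^*a_n\|_{L^{\sharp,2}},
$$
so that each norm of $\xi_n$ in Lemma \ref{lem:Green} is at most $\delta_n$. By
the Cauchy--Schwarz inequality, the function $q_n$ of Lemma \ref{lem:Step}
obeys $\|q_n\|_{L^{\sharp,2}}\le(\alpha_n+\delta_n)\delta_n$. Thus
\eqref{eq:Step0} and \eqref{eq:StepDiv} give
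$$
\alpha_{n+1}\le\alpha_n+\delta_n,\qquad
\delta_{n+1}\le\delta_n^2+4K(\alpha_n+\delta_n)\delta_n
\le5K(\alpha_n+\delta_n)\delta_n.
$$
If $\alpha_n+2\delta_n\le1/(10K)$, it follows that
\begin{equation}\label{eq:Induction}
\delta_{n+1}\le\tfrac12\delta_n\qquad\text{and}\qquad
\alpha_{n+1}+2\delta_{n+1}\le\alpha_n+2\delta_n.
\end{equation}
By \eqref{eq:Small} and induction, \eqref{eq:Induction} holds for all $n$. In
particular $\|q_n\|_2\le\delta_n/10$, so \eqref{eq:Step0} and \eqref{eq:Step1}
give $\|a_{n+1}\|_{L^2_1}\le\|a_n\|_{L^2_1}+2\delta_n$. Hence, for all $n$,
\begin{equation}\label{eq:Bounds}
\|a_n\|_{L^{2\sharp,4}}\le\alpha_0+2\delta_0,\qquad
\|a_n\|_{L^2_1}\le\|a\|_{L^2_1}+4\delta_0.
\end{equation}

The products $u_n=e^{\xi_{n-1}}\cdots e^{\xi_0}$ satisfy
$|u_{n+1}-u_n|\le|\xi_n|\le2^{-n}\delta_0$, so they converge uniformly to a
continuous gauge transformation $u$. A subsequence of $(a_n)$ converges weakly
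in $L^2_1$ and almost everywhere to a form $b$. We have $\cov^*b=0$ because
$\delta_n\to0$, and $b$ inherits the bounds \eqref{eq:Bounds} by Fatou's lemma
and weak lower semicontinuity. Passing to the limit in
$\cov u_n=u_na-a_nu_n$ gives \eqref{eq:Gauge}, and Lemma \ref{lem:Regularity}
shows that $u\in\sG_E^{k+1}$.
\end{proof}

\subsection{Completion of the proofs}
By \eqref{eq:Hardy} there is a constant $c_1\ge1$ with
$\dist_{\sL}[A]\le c_1\dist_L[A]$.

\begin{proof}[Proof of Theorem \ref{thm:GaugeFixing}]
Let $D$ be the distance appearing in (1) or (2). If $D>0$, choose a
representative $A_0+a$ of $[A]$ at which the expression defining $D$ is at most
$2D$. By \eqref{eq:Hardy}, the left side of \eqref{eq:Small} is at most
$cK_0D\le czK_0^{-1}$. For small $z$, Proposition \ref{prop:Newton} applies and
gives (a), together with (b) or (c) respectively, with constant $8c_0$.

If $D=0$, write $A=A_0+a$ and choose $w_n\in\sG_E^{k+1}$ with
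$b_n=w_n(A)-A_0\to0$ in $L^4$. Then $\cov w_n=w_na-b_nw_n$ is bounded in $L^4$.
By Rellich's theorem a subsequence of $(w_n)$ converges almost everywhere to a
gauge transformation $u$, and $\cov u=ua$. Lemma \ref{lem:Regularity} with
$b=0$ gives $u\in\sG_E^{k+1}$ and $u(A)=A_0$. This proves (1) and (2).

Decrease $z$ so that (1) applies whenever $\dist_{\sL}[A]<c_1\eps_1$, and in
particular under the hypothesis of (2). Let each of $u,u'$ be a solution as in
(1) or (2). For $b_1=u(A)-A_0$, $b_2=u'(A)-A_0$ and $v=u'u^{-1}$, the quantity
$\beta$ of Lemma \ref{lem:Unique} is at most $cK_0\eps_1\le czK_0^{-1}$. Since
$1+\nu_0^{-1/2}\le2K_0$, case (ii) of that lemma proves (4) for small $z$.
Under the hypothesis of (3) we have $(1+\mu_0^{-1/2})\beta\le cz$, using
\eqref{eq:Unitary} for the unitary groups, so case (i) gives
$v\in\Stab_{A_0}$. This proves uniqueness. It also shows that a solution in (2)
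differs from a solution in (1) by an element of $\Stab_{A_0}$. Such an element
preserves $|u(A)-A_0|$, so the solution in (2) satisfies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Slice}(2)]
The first inclusion holds by the choice of $c_1$, and the second by Theorem
\ref{thm:GaugeFixing}(1). The first two sets are open because each distance is
an infimum of continuous functions on $\sA_E^k$; here we use \eqref{eq:Hardy}
and H\"older's inequality $\|f\|_{L^\sharp}\le c\|f\|_4$. The third is open by
Theorem \ref{thm:Slice}(1), after decreasing $z$.
\end{proof}

\section{The two eigenvalues: an $\SO(3)$ example}\label{sec:Example}
We show that the hypotheses on $\mu_0$ cannot be dropped, for any choice of the
constants $c,z$. Nothing above depends on this section.

Let $X=\RR^4/\ZZ^4$ be the flat torus and let $G=\SO(3)$. Let $\Gamma$ be the
flat connection whose holonomies in the four coordinate directions are
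$$
h_1=\diag(1,-1,-1),\qquad h_2=\diag(-1,1,-1),\qquad h_3=h_4=1.
$$
Its stabilizer is the four-group $V=\{1,h_1,h_2,h_1h_2\}$. Sections of $\fg_E$
are maps $\xi:\RR^4\to\so(3)$ with $\xi(x+e_i)=h_i\xi(x)h_i^{-1}$. Each matrix
entry of $\xi$ is antiperiodic in $x_1$ or $x_2$, so
$\|\cov_\Gamma\xi\|_2\ge\pi\|\xi\|_2$. Consequently $\nu_0^{-1}$ and $K_0$ stay
bounded if $A_0\to\Gamma$ uniformly with $\|F_{A_0}\|_2$ bounded.

Let $J\in\so(3)$ generate the rotations about the first axis, and for odd $m$
put
$$
\omega_m=\cos(m\pi x_2)\,J\,dx_3\in\Omega^1(\fg_E).
$$
These forms are fixed by $h_1$ and negated by $h_2$. If $A_0-\Gamma$ is a
linear combination of them, then $\cov_{A_0}\omega_m=\cov_\Gamma\omega_m$ and
$d_{A_0}^*\omega_m=0$.

\subsection{Failure of uniqueness and injectivity}
Take $A_0=\Gamma+t\omega_1$ and $A=\Gamma$, with $t>0$ small. Both distances
are $O(t)$. If $u$ satisfies any of (a), (b), (c), then so does $u\gamma$ for
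each $\gamma\in V$, so uniqueness would give $uVu^{-1}\subset\Stab_{A_0}$. This
is impossible, because $\Stab_{A_0}$ fixes $F_{A_0}\ne0$, whereas $V$ fixes no
nonzero element of $\so(3)$. Similarly, $A_0$ and $h_2(A_0)=A_0-2t\omega_1$ are
gauge-equivalent points of the slice at $L^4$ distance $O(t)$, and they lie in
different $\Stab_{A_0}$-orbits.

\subsection{Failure of the simultaneous estimates}
For large odd $m$, take
$$
A_0=\Gamma+m^{-1}\omega_1+m^{-3/2}\omega_m,\qquad
A=\Gamma+m^{-1}\omega_1-m^{-3/2}\omega_m.
$$
Then $K_0$ is bounded. For $\gamma\in V$, the form $\gamma(A)-A_0$ is one of
$$
b_+=-2m^{-3/2}\omega_m,\qquad b_-=-2m^{-1}\omega_1,
$$
both of which lie in $\Ker d_{A_0}^*$. From $b_+$ we get
$\dist_{\sL}[A]=O(m^{-3/2})$, and from $b_-$ we get $\dist_L[A]=O(m^{-1})$. But
$\|b_+\|_{L^2_1}$ is comparable to $m^{-1/2}$ and $\|b_-\|_4$ is comparable to
$m^{-1}$. So for any fixed $c$ and large $m$, the form $b_+$ violates (c) and
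$b_-$ violates (b).

Suppose that, for infinitely many $m$, some $u_m$ satisfied (a), (b) and (c)
with a fixed $c$. Then $A$ and $u_m(A)$ tend to $\Gamma$ in $L^4$, so
$\cov_\Gamma u_m\to0$ in $L^4$ by \eqref{eq:Gauge} with $\Gamma$ in place of
$A_0$. Thus a subsequence of $(u_m)$ converges in $L^2$ to some $\gamma\in V$.
Lemma \ref{lem:Unique}(ii), applied to $\gamma(A)$ and $u_m(A)$, gives
$u_m\gamma^{-1}\in\Stab_{A_0}$ for large $m$ in this subsequence. Then
$u_m(A)-A_0$ has the same norms as $b_+$ or $b_-$, which is a contradiction.

\end{document}
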